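\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lam}{\vec{\Lambda}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Worst-Case Robust Downlink Beamforming with Per-AP Power Constraints in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that downlink beamforming under worst-case SINR constraints and ellipsoidal channel uncertainty can be solved to global accuracy $\delta$ in time polynomial in the input length and in $\log(1/\delta)$. The tractability of this problem has been open since 2007. Known polynomial-time methods either tighten the constraints, or rely on a semidefinite relaxation that is exact only under additional hypotheses. Our result holds for any number of users and antennas, for arbitrary ellipsoids and SINR targets, and under per access point (AP) power constraints and user-centric clustering. It extends the combination of phase rotations and convex duality that Miretti, Cavalcante, Bj\"ornson, and Sta\'nczak applied to the hardening bound. We first prove that each SINR constraint can be relaxed to any pointed convex cone that contains a phase rotation of every feasible channel response matrix. We then construct, at each iterate, one such cone whose elements all increase a log-determinant potential. The resulting algorithm solves one second-order cone program per iteration.
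\end{abstract}

\section{Introduction}
Multiuser downlink beamforming is one of the few nonconvex design problems in wireless communications that can be solved exactly. For known channels, the minimum power beamformers meeting given signal-to-interference-plus-noise ratio (SINR) targets follow from uplink-downlink duality or from conic programming \cite{rashid,bengtsson,wiesel}, also under per-antenna power constraints \cite{yulan}. In practice, the network only has channel estimates. A standard remedy is to require each SINR target for all channels in an ellipsoid around the estimate.

This study determines the computational complexity of the resulting \emph{worst-case robust} beamforming problem. Shenouda and Davidson \cite{shenouda} observed in 2007 that it was not known to be tractable, and Huang, Palomar, and Zhang \cite{huang} later listed its convexity as unknown. The available methods mostly follow two routes:
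\begin{itemize}
\item \emph{Convex restrictions} \cite{shenouda,vucic,huang} replace the SINR constraints by stronger convex ones. They may waste power, or fail on feasible instances.
\item \emph{Semidefinite relaxation} (SDR) \cite{zheng} optimizes transmit covariances of arbitrary rank. It solves the beamforming problem only if it has a rank-one solution.
\end{itemize}
Sufficient conditions for a rank-one solution are derived in \cite{song,chang,ma}. The verifiable condition in \cite[Theorem~1]{ma} concerns spherical errors without per-AP constraints, and it needs small errors and well separated channel estimates. Instances with solutions of higher rank are reported in the same paper. The cutting-set method in \cite{mutapcic} alternates between design and worst-case analysis, but we know of no polynomial bound for it under the exact constraints. SDR remains the usual tool in recent work, e.g., \cite{nearfield}.

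Our starting point is the study by Miretti \emph{et al.} \cite{miretti} of a different model of imperfect channel state information (CSI), based on fading channels and on the hardening bound. Extending an idea of \cite{wiesel,yulan}, they observe that per-AP power and information constraints are convex and unaffected by phase rotations of the precoders. A rotation turns each SINR constraint into a convex cone constraint, and convex duality then applies. They do not study the worst-case model, and the obstacle can be seen as follows. The constraint of user $k$ reads
\begin{equation}\label{eq:intro}
|\vec{h}^\herm\vec{w}_k| \geq \sqrt{\gamma_k}\Big(1+\sum_{j\neq k}|\vec{h}^\herm\vec{w}_j|^2\Big)^{1/2}.
\end{equation}
For a single channel $\vec{h}$, we can rotate $\vec{w}_k$ and replace the modulus by the real part. The same works in \cite{miretti}, where the useful signal is a single expectation. If \eqref{eq:intro} must hold on an ellipsoid, one rotation cannot align all channels. Taking real parts then gives the restriction studied in \cite{huang}.

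We overcome this obstacle by changing both the rotated object and the cone. We collect the responses of user $k$ to all beamformers in a matrix, and we rotate this matrix as a whole. Such rotations cannot be realized separately for each user, because the users share the beamformers. A duality argument shows that they can nevertheless be used as if they could. We then let the cone depend on the current iterate, so that every solution of the convex relaxation gives a fixed increase of a potential function. This yields an algorithm whose running time is polynomial in the input length and in the number of required digits.\footnote{This is the sense in which semidefinite programs over bounded sets are solvable in polynomial time \cite{gls}. We do not decide exact feasibility on the boundary of the SINR region.} To the best of our knowledge, no such algorithm was known for the general problem, even for spherical errors and without per-AP constraints.

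Sections~\ref{sec:math} and~\ref{sec:model} introduce the tools and the model. Section~\ref{sec:relax} states the main result and develops the convex relaxations. Section~\ref{sec:algo} presents and analyzes the algorithm, and Section~\ref{sec:conclusion} discusses what remains open. The longer proofs are in the appendix.

\section{Mathematical preliminaries}\label{sec:math}
\subsection{Notation and definitions}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\jmath$ for the imaginary unit, and $\bar{x}$ for the conjugate of $x\in\C$. Logarithms are natural. Let $m\geq 2$ and $n:=m+1$. Coordinates of $\C^n$ are indexed by $0,\ldots,m$, and $\vec{e}_0$ is the first unit vector. We set $\Lam:=\diag(1,-1,\ldots,-1)$. A matrix $\vec{Q}$ is \emph{Lorentz} if $\vec{Q}\Lam\vec{Q}^\herm=\Lam$. Such matrices form a group that is closed under $(\cdot)^\herm$, and they satisfy $|\det\vec{Q}|=1$.

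\subsection{Matrices preserving the complex Lorentz cone}
We use the strict S-lemma \cite{polik}, applied to real and imaginary parts.
\begin{proposition}\label{prop:slemma}
A Hermitian matrix $\vec{G}$ satisfies $\vec{g}^\herm\vec{G}\vec{g}>0$ for all $\vec{g}\neq\vec{0}$ with $\vec{g}^\herm\Lam\vec{g}\geq0$ if and only if $\vec{G}-t\Lam\succ\vec{0}$ for some $t\geq0$.
\end{proposition}
Define the nonconvex cone
\begin{equation*}
\Gamma:=\{\vec{T}\in\C^{n\times n}~|~(\exists t\in\mathbb{R})~\vec{T}\Lam\vec{T}^\herm-t\Lam\succ\vec{0}\}
\end{equation*}
and the potential $(\forall \vec{T}\in\Gamma)$
\begin{equation*}
\Phi(\vec{T}):=\max_t~\log\det(\vec{T}\Lam\vec{T}^\herm-t\Lam),
\end{equation*}
where $t$ ranges over the values making the argument positive definite. For Lorentz $\vec{Q},\vec{Q}'$ and $z\in\C\setminus\{0\}$, the map $\vec{T}\mapsto z\vec{Q}\vec{T}\vec{Q}'$ preserves $\Gamma$ and adds $2n\log|z|$ to $\Phi$. The next facts belong to the classical theory of $J$-expansive matrices and plus-operators \cite{potapov,krein}.
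\begin{proposition}\label{prop:normal}
Let $\vec{A}\Lam\vec{A}^\herm-t\Lam\succ\vec{0}$. Then $t>0$ and $\vec{A}^\herm\Lam\vec{A}-t\Lam\succ\vec{0}$. Furthermore, $\vec{A}=a\vec{Q}\vec{D}\vec{Q}'$ for some $a>0$, Lorentz matrices $\vec{Q},\vec{Q}'$, and $\vec{D}=\diag(\sigma_0,\ldots,\sigma_m)$ with $1=\sigma_0>\sigma_1\geq\cdots\geq\sigma_m\geq0$.
\end{proposition}
\begin{proof}
A constructive proof is recalled in Appendix~\ref{app:normal}.
\end{proof}

\section{System model}\label{sec:model}
\subsection{Worst-case SINR}
A set of APs $\set{L}:=\{1,\ldots,L\}$, with $M$ antennas in total, serves single-antenna users $\set{K}:=\{1,\ldots,K\}$ through beamformers $\vec{W}:=[\vec{w}_1,\ldots,\vec{w}_K]\in\C^{M\times K}$. The noise powers are normalized to one. Let $m:=\max\{M,K,2\}$. The channel of user $k$ lies in the ellipsoid
\begin{equation*}
\set{U}_k:=\{\hat{\vec{h}}_k+\vec{C}_k\vec{u}~|~\vec{u}\in\C^m,~\|\vec{u}\|\leq1\},
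\end{equation*}
where $\hat{\vec{h}}_k\neq\vec{0}$ is the estimate and $\vec{C}_k\in\C^{M\times m}$ may have any rank. The worst-case SINR is
\begin{equation*}
\mathrm{SINR}_k(\vec{W}):=\min_{\vec{h}\in\set{U}_k}\frac{|\vec{h}^\herm\vec{w}_k|^2}{1+\sum_{j\neq k}|\vec{h}^\herm\vec{w}_j|^2}.
\end{equation*}

\subsection{Per-AP power and clustering constraints}
Let $\vec{w}_{l,k}$ be the part of $\vec{w}_k$ applied by AP $l$, and let $\set{L}_k\subseteq\set{L}$ be the APs that know the data of user $k$. Given budgets $P_l>0$ with sum $P$, we define
\begin{equation*}
\set{P}:=\left\{\vec{W}~\middle|\begin{array}{l}
(\forall l\in\set{L})~\sum_{k}\|\vec{w}_{l,k}\|^2\leq P_l\\
(\forall k\in\set{K})(\forall l\notin\set{L}_k)~\vec{w}_{l,k}=\vec{0}\end{array}\right\}.
\end{equation*}
A single AP gives a sum power constraint, and single-antenna APs give per-antenna constraints. We call a set of beamformers \emph{admissible} if it is nonempty, compact, convex, and invariant under a separate phase rotation of each column. The set $\set{P}$ is admissible, and so is its intersection with $\{\|\vec{W}\|_F^2\leq p\}$ for $p>0$.

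\subsection{Matrix form of the SINR constraints}
Fix targets $\gamma_k>0$, and let $\vec{B}_k:=[\hat{\vec{h}}_k,\vec{C}_k]$. The \emph{response matrix} of user $k$ is
\begin{equation}\label{eq:T}
\vec{T}_k(\vec{W}):=\big[\vec{B}_k^\herm\vec{w}_k,~(\sqrt{\gamma_k}\vec{B}_k^\herm\vec{w}_j)_{j\neq k},~\sqrt{\gamma_k}\vec{e}_0,~\vec{0}\big],
\end{equation}
padded with zero columns to size $n\times n$. It is affine in $\vec{W}$ and never zero. For $\vec{g}=(1,\vec{u})$ and $\vec{h}=\vec{B}_k\vec{g}$, we have
\begin{equation*}
\vec{g}^\herm\vec{T}_k\Lam\vec{T}_k^\herm\vec{g}=|\vec{h}^\herm\vec{w}_k|^2-\gamma_k\Big(1+\sum_{j\neq k}|\vec{h}^\herm\vec{w}_j|^2\Big).
\end{equation*}
Every $\vec{g}\neq\vec{0}$ with $\vec{g}^\herm\Lam\vec{g}\geq0$ is a multiple of some $(1,\vec{u})$ with $\|\vec{u}\|\leq1$. Propositions~\ref{prop:slemma} and~\ref{prop:normal} therefore give
\begin{equation}\label{eq:equiv}
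\mathrm{SINR}_k(\vec{W})>\gamma_k\iff\vec{T}_k(\vec{W})\in\Gamma.
\end{equation}

\section{Problem statement and convex relaxations}\label{sec:relax}
The robust beamforming problem is
\begin{equation}\label{prob:main}
\begin{aligned}
\underset{\vec{W}\in\set{P}}{\text{minimize}}\quad&\|\vec{W}\|_F^2\\
\text{subject to}\quad&(\forall k\in\set{K})~\mathrm{SINR}_k(\vec{W})\geq\gamma_k.
\end{aligned}
\end{equation}
We denote its optimum by $p^\star$, with $p^\star=\infty$ if it is infeasible. Our main result is the following.

\begin{proposition}\label{prop:main}
For rational data and rational $\delta\in(0,1)$, each of the following tasks can be performed deterministically in time polynomial in the input length and in $\log(1/\delta)$.
\begin{enumerate}
\item[(i)] Either report correctly that Problem~\eqref{prob:main} is infeasible, or return $\vec{W}$ that meets all SINR and clustering constraints exactly, uses power at most $(1+\delta)P_l$ at each AP $l$, and satisfies $\|\vec{W}\|_F^2\leq(1+\delta)p^\star$.
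\item[(ii)] Return $\vec{W}\in\set{P}$ such that $\min_k\mathrm{SINR}_k(\vec{W})$ is within $\delta$ of its maximum over $\set{P}$.
\end{enumerate}
\end{proposition}
The proof is completed in Section~\ref{ssec:proof}. It rests on the two propositions below.

\subsection{Phase rotations through duality}
We first extend the phase invariance argument of \cite[Appendix~A]{miretti}. We call a closed convex cone $\set{O}\subset\C^{n\times n}$ a \emph{phase cover} if some real-linear functional is positive on $\set{O}\setminus\{\vec{0}\}$, and if every $\vec{T}\in\Gamma$ satisfies $z\vec{T}\in\set{O}$ for some $|z|=1$.

\begin{proposition}\label{prop:phase}
Let $\set{W}$ be admissible, and let $\set{O}_1,\ldots,\set{O}_K$ be phase covers. If some $\vec{W}^\star\in\set{W}$ satisfies $(\forall k\in\set{K})$ $\vec{T}_k(\vec{W}^\star)\in\Gamma$, then some $\vec{W}\in\set{W}$ satisfies $(\forall k\in\set{K})$ $\vec{T}_k(\vec{W})\in\set{O}_k$.
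\end{proposition}
\begin{proof}
Suppose not. Then the compact convex set $\{(\vec{T}_k(\vec{W}))_{k}~|~\vec{W}\in\set{W}\}$ is strictly separated from the closed convex cone $\prod_k\set{O}_k$. Hence there are complex-linear functionals $f_k$ with $\Re f_k\geq0$ on $\set{O}_k$ and
\begin{equation}\label{eq:sep}
(\forall\vec{W}\in\set{W})~\sum_{k\in\set{K}}\Re f_k(\vec{T}_k(\vec{W}))<0.
\end{equation}
Add to $\Re f_k$ a small multiple of a functional that is positive on $\set{O}_k\setminus\{\vec{0}\}$. By compactness \eqref{eq:sep} is preserved, so we may assume $\Re f_k>0$ on $\set{O}_k\setminus\{\vec{0}\}$. Since $\set{O}_k$ is a phase cover, $f_k$ has no zero in $\Gamma$.

Define coefficients $c_{k,j}$ by
\begin{equation*}
f_k\big(\vec{T}_k(\vec{W}^\star)\diag(z_0,\ldots,z_m)\big)=\sum_{j=0}^mc_{k,j}z_j.
\end{equation*}
If $z_0=1$ and $|z_j|\leq1$ for $j\geq1$, the argument of $f_k$ stays in $\Gamma$, because the column scaling can only increase $\vec{T}\Lam\vec{T}^\herm$. So the sum never vanishes for such $z_j$, which means
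\begin{equation}\label{eq:dominance}
|c_{k,0}|>\sum_{j\geq1}|c_{k,j}|.
\end{equation}
Let $\vec{W}\in\set{W}$ have columns $\vec{w}_k:=\vec{w}_k^\star\,\bar{c}_{k,0}/|c_{k,0}|$. This rotation replaces $c_{k,0}$ by $|c_{k,0}|$, and it changes only the phases of the other coefficients. By \eqref{eq:dominance}, every term in \eqref{eq:sep} is then positive, a contradiction.
\end{proof}

\begin{remark}
The cones $\set{O}_k$ need not respect the column structure of \eqref{eq:T}. For example, they may tie the phase of the useful signal to the phase of the interference, and we use this freedom below. The description of a complex cone through functionals that do not vanish on it is familiar from complex Perron--Frobenius theory \cite{rugh,dubois}.
\end{remark}

\subsection{A phase cover of improving directions}\label{ssec:cover}
We now attach a linear functional and a norm to each $\vec{A}\in\Gamma$. Consider first a diagonal matrix $\vec{D}$ as in Proposition~\ref{prop:normal}. Let $t$ attain the maximum in $\Phi(\vec{D})$, and set
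\begin{equation*}
\vec{S}:=\vec{D}\Lam\vec{D}-t\Lam=\diag(s_0,\ldots,s_m).
\end{equation*}
Thus $s_0=1-t$ and $s_j=t-\sigma_j^2$ for $j\geq1$. Optimality of $t$ means $\tr(\vec{S}^{-1}\Lam)=0$, i.e., $1/s_0=\sum_{j\geq1}1/s_j$. Consequently,
\begin{equation}\label{eq:s}
\begin{gathered}
s_0\leq s_1\leq\cdots\leq s_m<1,\qquad s_1\leq ms_0,\\
(\forall j\geq1)~s_j/2\leq1-\sigma_j\leq1-\sigma_j^2\leq2s_j.
\end{gathered}
\end{equation}
We use the weights $v_j:=\sqrt{s_j}$ for $j\geq1$, and $v_0:=v_1$.

Given $\vec{T}\in\C^{n\times n}$, write $T_{00}=c+\jmath\psi$ with $c,\psi$ real. Let $\vec{J}$ be the $n\times n$ matrix with upper left block
\begin{equation*}
\begin{bmatrix}\jmath\psi&T_{01}\\ \bar{T}_{01}&-\jmath\psi\end{bmatrix}
\end{equation*}
and zeros elsewhere. Define
\begin{equation*}
\vec{E}:=\vec{T}-\vec{D}(c\vec{I}+\vec{J}),\qquad\vec{H}:=\vec{E}\Lam\vec{D}+\vec{D}\Lam\vec{E}^\herm.
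\end{equation*}
All these quantities are real-linear in $\vec{T}$, and $E_{00}=E_{01}=0$. We set
\begin{equation*}
\ell_{\vec{D}}(\vec{T}):=\frac{\Re T_{00}}{s_0}-\sum_{j\geq1}\frac{\sigma_j\Re T_{jj}}{s_j},
\end{equation*}
and we let $\|\vec{T}\|_{\vec{D}}$ be the largest of the numbers
\begin{subequations}\label{eq:norm}
\begin{align}
&|c|,\quad|\psi|/v_2,\quad|T_{01}|/v_2,\label{eq:n1}\\
&|E_{ij}|/\min\{v_i,v_j\}\quad\text{for }\max\{i,j\}\geq2,\label{eq:n2}\\
&|E_{10}|\,v_2/s_1,\quad|E_{11}|\,v_2/s_1,\label{eq:n3}\\
&|H_{ij}|/(v_iv_j)\quad\text{for all }i,j.\label{eq:n4}
\end{align}
\end{subequations}
This is a norm on $\C^{n\times n}$ viewed as a real vector space. For a general $\vec{A}=a\vec{Q}\vec{D}\vec{Q}'\in\Gamma$, we define $\ell_{\vec{A}}(\vec{T})$ and $\|\vec{T}\|_{\vec{A}}$ by evaluating $\ell_{\vec{D}}$ and $\|\cdot\|_{\vec{D}}$ at $a^{-1}\vec{Q}^{-1}\vec{T}(\vec{Q}')^{-1}$. Any choice of the decomposition may be used.

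\begin{proposition}\label{prop:cover}
Let $\epsilon:=1/(30000\,n^4)$. For every $\vec{A}\in\Gamma$, the following hold.
\begin{enumerate}
\item[(i)] The cone $\{\vec{T}~|~\|\vec{T}\|_{\vec{A}}\leq10n\,\ell_{\vec{A}}(\vec{T})\}$ is a phase cover.
\item[(ii)] If $\|\vec{T}\|_{\vec{A}}\leq20n\,\ell_{\vec{A}}(\vec{T})$ and $\ell_{\vec{A}}(\vec{T})\leq\epsilon$, then $\vec{A}+\vec{T}\in\Gamma$ and $\Phi(\vec{A}+\vec{T})\geq\Phi(\vec{A})+\ell_{\vec{A}}(\vec{T})$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the invariance of $\Gamma$ and $\Phi$, it suffices to take $\vec{A}=\vec{D}$. The cone in (i) is closed and convex, and $\ell_{\vec{D}}$ is positive on its nonzero elements. The covering property is proved in Appendix~\ref{app:outer}, and (ii) in Appendix~\ref{app:inner}.
\end{proof}

\begin{remark}
The constants do not depend on the distance of $\vec{A}$ from the boundary of $\Gamma$, and this is the source of the $\log(1/\delta)$ bound. The delicate case is $s_1\ll s_2$. There $\Gamma$ is thin, but it extends far along the infinitesimal Lorentz transformations $\vec{J}$. Long steps along $\vec{J}$ are safe only under the narrow tolerance \eqref{eq:n3}. Making the useful signal real does not ensure this tolerance. We meet it by making a weighted sum of $T_{00}$ and $T_{11}$ real.
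\end{remark}

\section{A polynomial-time algorithm}\label{sec:algo}
\subsection{Feasibility}
Algorithm~\ref{algo} starts from a fictitious unit signal for each user, and it keeps adding solutions of convex relaxations. The growth of the potential forces their total weight to grow exponentially, so the fictitious signal soon becomes negligible. This way of measuring progress goes back to potential reduction methods \cite{karmarkar,nesterov}. For $\set{W}=\set{P}$, line~\ref{line:socp} is a second-order cone program with $O(Kn^2)$ constraints.

\begin{algorithm}[t]
\caption{for testing the targets $(\gamma_k)_{k\in\set{K}}$}\label{algo}
\begin{algorithmic}[1]
\Require admissible set $\set{W}$, accuracy $\delta\in(0,1)$
\State $\omega^\star\gets2/(\delta\min_k\sqrt{\gamma_k})$, $\omega\gets0$, $\vec{V}\gets\vec{0}$
\State $(\forall k\in\set{K})~\vec{A}_k\gets\vec{e}_0\vec{e}_0^\herm$
\While{$\omega<\omega^\star$}
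\State find $\vec{W}\in\set{W}$ such that $(\forall k\in\set{K})$\label{line:socp}
\Statex \qquad\quad$\|\vec{T}_k(\vec{W})\|_{\vec{A}_k}\leq20n\,\ell_{\vec{A}_k}(\vec{T}_k(\vec{W}))$
\State \textbf{if} there is none, \textbf{return} ``infeasible''
\State $\alpha\gets\min\{\omega^\star,~\epsilon/\max_k\ell_{\vec{A}_k}(\vec{T}_k(\vec{W}))\}$
\State $(\forall k\in\set{K})~\vec{A}_k\gets\vec{A}_k+\alpha\vec{T}_k(\vec{W})$
\State $\vec{V}\gets\vec{V}+\alpha\vec{W}$, $\omega\gets\omega+\alpha$
\EndWhile
\State \textbf{return} $\vec{V}/\omega$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:algo}
Let $B:=\max_k\max_{\vec{W}\in\set{W}}\|\vec{T}_k(\vec{W})\|$. Algorithm~\ref{algo} stops after at most
\begin{equation*}
1+2nK\epsilon^{-1}\log(2+2\omega^\star B)=O\big(Kn^5\log(2+\omega^\star B)\big)
\end{equation*}
iterations. If it returns ``infeasible'', then no $\vec{W}\in\set{W}$ satisfies $(\forall k\in\set{K})$ $\mathrm{SINR}_k(\vec{W})>\gamma_k$. Otherwise, it returns $\vec{W}\in\set{W}$ with $(\forall k\in\set{K})$ $\mathrm{SINR}_k(\vec{W})\geq(1-\delta)\gamma_k$.
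\end{proposition}
\begin{proof}
Taking $t=1/2$ shows that the initial matrices lie in $\Gamma$ and have $\Phi\geq-n\log2$. In line~\ref{line:socp}, each $\ell_{\vec{A}_k}(\vec{T}_k(\vec{W}))$ is positive because $\vec{T}_k(\vec{W})\neq\vec{0}$. By Proposition~\ref{prop:cover}(ii), all $\vec{A}_k$ stay in $\Gamma$ and no $\Phi(\vec{A}_k)$ decreases. The claim on infeasibility now follows from \eqref{eq:equiv}, Proposition~\ref{prop:phase}, and Proposition~\ref{prop:cover}(i).

Since $\set{W}$ is convex and $\vec{T}_k$ is affine, after each update we have $\vec{V}/\omega\in\set{W}$ and
\begin{equation}\label{eq:A}
\vec{A}_k=\vec{e}_0\vec{e}_0^\herm+\omega\,\vec{T}_k(\vec{V}/\omega).
\end{equation}
If $\vec{A}\Lam\vec{A}^\herm-t\Lam\succ\vec{0}$, its $(0,0)$ entry gives $t<\|\vec{A}\|^2$. Hence $\Phi(\vec{A})\leq n\log(2\|\vec{A}\|^2)$. In every iteration except the last we have $\alpha<\omega^\star$, so $\sum_k\Phi(\vec{A}_k)$ grows by at least $\epsilon$. After $i$ such iterations $\omega<\omega^\star$, and therefore
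\begin{equation*}
i\epsilon-nK\log2\leq nK\log\big(2(1+\omega^\star B)^2\big).
\end{equation*}
This is the stated bound.

Finally, let $\vec{W}$ be the output. Take $\vec{h}=\vec{B}_k\vec{g}\in\set{U}_k$ with $\vec{g}=(1,\vec{u})$, and let $I:=\sum_{j\neq k}|\vec{h}^\herm\vec{w}_j|^2$. Since $\vec{A}_k\in\Gamma$, we have $\vec{g}^\herm\vec{A}_k\Lam\vec{A}_k^\herm\vec{g}>0$. By \eqref{eq:A}, this reads
\begin{equation*}
|\vec{h}^\herm\vec{w}_k+1/\omega|>\sqrt{\gamma_k(1+I)}.
\end{equation*}
As $1/\omega\leq\delta\sqrt{\gamma_k}/2$, we obtain $|\vec{h}^\herm\vec{w}_k|^2\geq(1-\delta/2)^2\gamma_k(1+I)$.
\end{proof}

\subsection{Power minimization and max-min fairness}\label{ssec:proof}
Appendix~\ref{app:bits} shows that Algorithm~\ref{algo} can be run with numbers of polynomial length. The main result then follows by bisection.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\delta'\in(0,1/2)$. Run Algorithm~\ref{algo} with accuracy $\delta'$ and with targets in $[(1-\delta')\gamma_k,\gamma_k)$ that have rational square roots. This \emph{test} either certifies that the targets $\gamma_k$ cannot be met in $\set{W}$, or it meets the targets $(1-2\delta')\gamma_k$.

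(i) Let $I_{\max}$ be a rational upper bound on $P\max_k(\|\hat{\vec{h}}_k\|+\|\vec{C}_k\|)^2$ of polynomial length. It bounds the interference on $\set{P}$. Choose $\delta':=\delta/(10+10I_{\max})$, and apply the test to $\set{W}=\set{P}\cap\{\|\vec{W}\|_F^2\leq p\}$. If it fails for $p=P$, the problem is infeasible. Otherwise, bisect on $p$, starting from the lower bound $\gamma_1/\|\hat{\vec{h}}_1\|^2\leq p^\star$. A failed test proves $p<p^\star$. After polynomially many tests, we obtain $\vec{W}\in\set{P}$ with $\|\vec{W}\|_F^2\leq(1+\delta/3)p^\star$ that meets the targets $(1-2\delta')\gamma_k$.

For each $\vec{h}\in\set{U}_k$, with interference $I$, this gives
\begin{equation*}
|\vec{h}^\herm\vec{w}_k|^2/\gamma_k-I\geq1-2\delta'(1+I)\geq1-\delta/5.
\end{equation*}
Multiply $\vec{W}$ by a rational number whose square lies in $[1+\delta/4,1+\delta/3]$. The left-hand side becomes at least $(1+\delta/4)(1-\delta/5)\geq1$, so all targets are met exactly. The power bounds follow from $(1+\delta/3)^2\leq1+\delta$.

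(ii) The optimum lies in $[0,\gamma_{\max}]$, where $\gamma_{\max}:=P\|\hat{\vec{h}}_1\|^2$. Bisect on a common target, with $\set{W}=\set{P}$ and $\delta':=\delta/(4+4\gamma_{\max})$, until the interval has length at most $\delta/2$. All tested targets exceed $\delta/4$. The last successful test, or $\vec{W}=\vec{0}$ if there is none, achieves the lower endpoint up to $2\delta'\gamma_{\max}\leq\delta/2$.
\end{proof}

\begin{remark}
The classical formulation in \cite{shenouda,zheng} has no power budget. For a feasible instance, apply (i) with a single AP and with $P=1,2,4,\ldots$, until it returns beamformers. These are exactly feasible and use power at most $(1+\delta)p^\star$. The time is polynomial in the input length, $\log(2+p^\star)$, and $\log(1/\delta)$.
\end{remark}

\section{Conclusion and future directions}\label{sec:conclusion}
Worst-case robust downlink beamforming with ellipsoidal uncertainty is solvable in polynomial time, whether or not its semidefinite relaxation is tight. As in \cite{miretti}, per-AP power and clustering constraints cause no extra difficulty, because only their convexity and phase invariance are used. The new ingredient is a family of convex cones, one for each iterate, that replaces the single cone available for known channels.

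The result has two limitations. First, we solve a sequence of convex programs, and we do not provide a single convex reformulation. In that form, the question in \cite{huang} remains open. Second, the iteration bound is conservative, and we report no numerical experiments. A line search on $\sum_k\Phi(\vec{A}_k)$ is a natural first step towards a practical implementation.

Another direction is limited CSI sharing in the sense of \cite{miretti}. In a worst-case version of that model, the same local beamformer must serve several CSI realizations. Proposition~\ref{prop:phase} uses one free phase for each SINR constraint, so it does not directly apply there.

\appendix
\subsection{Normal form}\label{app:normal}
Let $\vec{S}:=\vec{A}\Lam\vec{A}^\herm-t\L\succ\vec{0}$. Write $\vec{S}^{-1/2}\Lam\vec{S}^{-1/2}=\vec{O}\diag(\mu_j)\vec{O}^\herm$ with $\vec{O}$ unitary. By Sylvester's law of inertia, we can order the eigenvalues so that only $\mu_0$ is positive. Then $\vec{R}:=\diag(|\mu_j|^{-1/2})\vec{O}^\herm\vec{S}^{-1/2}$ is Lorentz, and
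\begin{equation*}
(\vec{R}\vec{A})\Lam(\vec{R}\vec{A})^\herm=t\Lam+\diag(1/|\mu_j|).
\end{equation*}
So the rows of $\vec{R}\vec{A}$ are orthogonal for the form $\Lam$. If $t\leq0$, rows $1$ and $2$ would span a plane on which this form is positive definite, which is impossible. Hence $t>0$, and row $0$ has the positive square $a^2:=t+1/\mu_0$.

The form is negative definite on the orthogonal complement of row $0$. Therefore, each other row is zero or has a negative square, and we can write this square as $-a^2\sigma_j^2=-t+1/|\mu_j|$. In particular, $a^2\sigma_j^2<t<a^2$. Sort the rows, normalize the nonzero ones, and complete them to a Lorentz matrix $\vec{Q}'$. This gives $\vec{A}=a\vec{Q}\vec{D}\vec{Q}'$ with $\vec{Q}=\vec{R}^{-1}$. Finally,
\begin{equation*}
\vec{A}^\herm\Lam\vec{A}-t\Lam=(\vec{Q}')^\herm(a^2\vec{D}\Lam\vec{D}-t\Lam)\vec{Q}'\succ\vec{0}.
\end{equation*}

\subsection{The covering property}\label{app:outer}
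Fix $\vec{T}\in\Gamma$. By Proposition~\ref{prop:normal}, there is $\tau>0$ with
\begin{equation*}
\vec{U}:=\vec{T}\Lam\vec{T}^\herm-\tau\Lam\succ\vec{0},\qquad\vec{U}':=\vec{T}^\herm\Lam\vec{T}-\tau\Lam\succ\vec{0}.
\end{equation*}
Since $U_{00}>0$, we have $T_{00}\neq0$. By homogeneity, we assume $|T_{00}|=1$. For $j\geq1$, let $d_j:=1-|T_{jj}|^2$. Adding diagonal entries of $\vec{U}$ and $\vec{U}'$ gives
\begin{equation}\label{eq:budget}
\begin{aligned}
d_j&=U_{00}+U'_{jj}+\sum_{p\notin\{0,j\}}\big(|T_{0p}|^2+|T_{pj}|^2\big)\\
&=U'_{00}+U_{jj}+\sum_{p\notin\{0,j\}}\big(|T_{p0}|^2+|T_{jp}|^2\big).
\end{aligned}
\end{equation}
In particular, $|T_{jj}|<1$. Set
\begin{equation*}
\rho:=\sum_{j\geq2}\frac{1}{s_j},\qquad\lambda:=\sqrt{1+4\rho s_1},
\end{equation*}
and note that $1\leq1/s_2\leq\rho\leq m/s_2$. The number $\lambda T_{00}+T_{11}$ is nonzero, and we \emph{rotate $\vec{T}$ so that it is real and positive}. This leaves $\vec{U}$, $\vec{U}'$, and $d_j$ unchanged. We can now write
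\begin{equation*}
T_{00}=c+\jmath\psi,\qquad T_{11}=b-\jmath\lambda\psi,
\end{equation*}
with $b$ real. Let $\beta:=\ell_{\vec{D}}(\vec{T})$. We show that $\|\vec{T}\|_{\vec{D}}\leq10n\beta$.

\begin{lemma}\label{lem:diag}
We have $\beta\geq1/2$ and
\begin{gather*}
0\leq c-\sigma_1b\leq2\beta s_1,\qquad 0\leq1-c\leq\psi^2\leq\beta/\rho\leq\beta s_2,\\
(\forall j\geq2)~0\leq1-\sigma_j\Re T_{jj}\leq\beta s_j,\qquad(\forall j\geq1)~d_j\leq4\beta s_j.
\end{gather*}
\end{lemma}
\begin{proof}
From $c^2=1-\psi^2$ and $b^2=1-d_1-\lambda^2\psi^2$, we get $c^2-b^2=d_1+4\rho s_1\psi^2>0$. Together with $\lambda c+b>0$, this gives $c>|b|$. Hence $1-c\leq1-c^2=\psi^2$. Since $c+|b|\leq2$,
\begin{equation}\label{eq:gap}
c-\sigma_1b\geq c-|b|\geq d_1/2+2\rho s_1\psi^2.
\end{equation}
Using $1/s_0=1/s_1+\rho$, we obtain
\begin{align*}
\beta&=\frac{c-\sigma_1b}{s_1}-\rho(1-c)+\sum_{j\geq2}\frac{1-\sigma_j\Re T_{jj}}{s_j}\\
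&\geq\frac{c-\sigma_1b}{2s_1}+\sum_{j\geq2}\frac{1-\sigma_j\Re T_{jj}}{s_j},
\end{align*}
where the inequality follows from \eqref{eq:gap}. All terms in the last line are nonnegative, so each is at most $\beta$. The term with $j=2$ is at least $(1-\sigma_2)/s_2\geq1/2$ by \eqref{eq:s}. The bounds on $d_1$ and $\psi^2$ follow from \eqref{eq:gap}. For $j\geq2$, we have $d_j\leq2(1-|T_{jj}|)\leq2(1-\sigma_j\Re T_{jj})$.
\end{proof}

\begin{lemma}\label{lem:entries}
Let $\vec{G}:=\vec{T}-\vec{D}$. Then $|U_{ij}|\leq4\beta v_iv_j$ for all $i,j$, $|T_{01}|\leq\min\{1,2\sqrt{\beta}v_2\}$, and
\begin{equation*}
|G_{ij}|\leq\begin{cases}2\sqrt{\beta}\min\{v_i,v_j\}&\text{if }\max\{i,j\}\geq2,\\3\sqrt{\beta}\,v_2&\text{otherwise.}\end{cases}
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:budget}, $U_{00}\leq d_1$ and $U_{jj}\leq d_j$ for $j\geq1$. The first claim follows from Lemma~\ref{lem:diag} and $\vec{U}\succ\vec{0}$. By \eqref{eq:budget} again, the off-diagonal entries satisfy
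\begin{itemize}
\item $|T_{ij}|^2\leq\min\{d_i,d_j\}$ for distinct $i,j\geq1$;
\item $|T_{0p}|^2,|T_{p0}|^2\leq d_1$ for $p\geq2$;
\item $|T_{01}|^2,|T_{10}|^2\leq d_2\leq1$.
\end{itemize}
On the diagonal, $|G_{jj}|^2\leq2(1-\sigma_j\Re T_{jj})$. By Lemma~\ref{lem:diag}, this is at most $2\beta s_j$ for $j\geq2$, at most $2\beta s_2$ for $j=0$, and at most $2(c-\sigma_1b)+2(1-c)\leq6\beta s_2$ for $j=1$.
\end{proof}

\begin{lemma}\label{lem:block}
We have $|\Re E_{11}|\leq8\beta s_1$, $|\Im E_{11}|\leq4\sqrt{m\beta}\,s_1/v_2$, and $|E_{10}|\leq20\sqrt{m}\,\beta s_1$.
\end{lemma}
\begin{proof}
By definition, $E_{11}=T_{11}-\sigma_1\bar{T}_{00}$. Its real part is
\begin{equation*}
b-\sigma_1c=(1-\sigma_1)(b+c)-(c-\sigma_1b).
\end{equation*}
The two terms lie in $[0,4s_1]$ and $[0,2\beta s_1]$, and $\beta\geq1/2$ gives the first bound. Its imaginary part is $-(\lambda-\sigma_1)\psi$. Here $0\leq\lambda-\sigma_1\leq2\rho s_1+2s_1\leq4\rho s_1$ and $|\psi|\leq\sqrt{\beta/\rho}$, so the second bound follows from $\rho\leq m/s_2$.

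Next, $E_{10}=T_{10}-\sigma_1\bar{T}_{01}$, and expanding $U_{10}$ gives
\begin{equation*}
U_{10}=E_{10}\bar{T}_{00}-E_{11}\bar{T}_{01}-\sum_{p\geq2}T_{1p}\bar{T}_{0p}.
\end{equation*}
By \eqref{eq:budget} and the Cauchy--Schwarz inequality, both $|U_{10}|$ and the modulus of the sum are at most $d_1\leq4\beta s_1$. Using the two bounds on $|T_{01}|$ in Lemma~\ref{lem:entries},
\begin{equation*}
|E_{11}T_{01}|\leq|\Re E_{11}|+2\sqrt{\beta}v_2|\Im E_{11}|\leq(8+8\sqrt{m})\beta s_1.
\end{equation*}
Thus $|E_{10}|\leq(16+8\sqrt{m})\beta s_1\leq20\sqrt{m}\,\beta s_1$, since $m\geq2$.
\end{proof}

It remains to check the four groups in \eqref{eq:norm}. We use $\sqrt{\beta}\leq\sqrt{2}\beta$, $v_j<1$, and $2\sqrt{m}\leq n$.

\emph{Group \eqref{eq:n1}.} By Lemmas~\ref{lem:diag} and~\ref{lem:entries}, these numbers are at most $3\beta$.

\emph{Group \eqref{eq:n2}.} Off the diagonal, $E_{ij}=G_{ij}$. For $j\geq2$, $E_{jj}=G_{jj}+(1-c)\sigma_j$ with $1-c\leq\beta s_2$. So these numbers are at most $4\beta$.

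\emph{Group \eqref{eq:n3}.} By Lemma~\ref{lem:block}, these numbers are at most $20\sqrt{m}\,\beta\leq10n\beta$.

\emph{Group \eqref{eq:n4}.} The matrix $\vec{H}$ is Hermitian, with $H_{00}=0$, $H_{10}=E_{10}$, and $H_{11}=-2\sigma_1\Re E_{11}$. Lemma~\ref{lem:block} bounds these entries by $10n\beta s_1$. For $j\geq2$,
\begin{equation*}
H_{jj}/2=(1-\sigma_j\Re T_{jj})-(1-\sigma_j^2)-(1-c)\sigma_j^2,
\end{equation*}
so $|H_{jj}|\leq10\beta s_j$ by Lemma~\ref{lem:diag} and \eqref{eq:s}. Finally, let $i<j$ with $j\geq2$. Then $E_{ij}=G_{ij}$ and $E_{ji}=G_{ji}$. Expanding $\vec{T}=\vec{D}+\vec{G}$ in $\vec{U}$ gives
\begin{equation*}
H_{ij}=U_{ij}-\sum_{p=0}^m\Lambda_{pp}G_{ip}\bar{G}_{jp}.
\end{equation*}
If $\max\{i,p\}\geq2$, Lemma~\ref{lem:entries} gives $|G_{ip}G_{jp}|\leq4\beta v_iv_j$. Otherwise $v_p=v_i$, and it gives $|G_{ip}G_{jp}|\leq6\beta v_2v_i\leq6\beta v_iv_j$. Hence $|H_{ij}|\leq(4+6n)\beta v_iv_j\leq10n\beta v_iv_j$. This proves Proposition~\ref{prop:cover}(i).

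\subsection{Increase of the potential}\label{app:inner}
\begin{lemma}\label{lem:inner}
If $\nu:=\|\vec{T}\|_{\vec{D}}\leq1/(16n)$, then $\vec{D}+\vec{T}\in\Gamma$ and $\Phi(\vec{D}+\vec{T})\geq\Phi(\vec{D})+2\ell_{\vec{D}}(\vec{T})-72n^2\nu^2$.
\end{lemma}
\begin{proof}
Let $\kappa:=\psi^2-|T_{01}|^2$. Direct computation shows that
\begin{equation*}
\vec{J}\Lam+\Lam\vec{J}^\herm=\vec{0},\qquad\vec{J}\Lam\vec{J}^\herm=\kappa\diag(1,-1,0,\ldots,0).
\end{equation*}
Substitute $\vec{D}+\vec{T}=\vec{D}((1+c)\vec{I}+\vec{J})+\vec{E}$ and set $t':=((1+c)^2+\kappa)t$. We obtain
\begin{equation*}
(\vec{D}+\vec{T})\Lam(\vec{D}+\vec{T})^\herm-t'\Lam=\vec{S}+\vec{Y},
\end{equation*}
where $\vec{Y}:=2c\vec{S}+\vec{H}+\vec{Z}$ and
\begin{align*}
\vec{Z}:={}&c^2\vec{S}+c\vec{H}+\kappa\diag(s_0,s_1,t,\ldots,t)\\
&+\vec{E}\Lam\vec{J}^\herm\vec{D}+\vec{D}\vec{J}\Lam\vec{E}^\herm+\vec{E}\Lam\vec{E}^\herm.
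\end{align*}

We bound the $(i,j)$ entry of each term of $\vec{Z}$ in units of $\nu^2v_iv_j$.
\begin{itemize}
\item The first three terms contribute at most $1$ each. For the third, we use $|\kappa|\leq\nu^2s_2$ and $t<1$.
\item The entry of $\vec{E}\Lam\vec{J}^\herm\vec{D}$ vanishes for $j\geq2$. For $j\leq1$, its modulus is at most $(|E_{i0}|+|E_{i1}|)\nu v_2$. This is zero for $i=0$, at most $2\nu^2s_1$ for $i=1$ by \eqref{eq:n3}, and at most $2\nu^2v_1v_2$ for $i\geq2$ by \eqref{eq:n2}. So this term and its adjoint contribute at most $2$ each.
\item By \eqref{eq:n2} and \eqref{eq:n3}, $|E_{ip}|\leq\nu v_i$ for all $i,p$. So the last term contributes at most $n$.
\end{itemize}
Since $n+7\leq4n$, we conclude that $|Z_{ij}|\leq4n\nu^2v_iv_j$. It follows that $|Y_{ij}|\leq4\nu v_iv_j$.

By \eqref{eq:s}, $\sum_jv_j^2/s_j\leq2n$. Therefore, $\hat{\vec{Y}}:=\vec{S}^{-1/2}\vec{Y}\vec{S}^{-1/2}$ satisfies $\|\hat{\vec{Y}}\|_F\leq8n\nu\leq1/2$, and $|\tr(\vec{S}^{-1}\vec{Z})|\leq8n^2\nu^2$. In particular, $\vec{S}+\vec{Y}\succ\vec{0}$, so $\vec{D}+\vec{T}\in\Gamma$. Moreover, $\tr(\vec{S}^{-1}\Lam)=0$ gives
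\begin{equation*}
2\ell_{\vec{D}}(\vec{T})=\tr\big(\vec{S}^{-1}(\vec{T}\Lam\vec{D}+\vec{D}\Lam\vec{T}^\herm)\big)=\tr\big(\vec{S}^{-1}(2c\vec{S}+\vec{H})\big).
\end{equation*}
Using $\log(1+x)\geq x-x^2$ for $x\geq-1/2$, we get
\begin{align*}
\Phi(\vec{D}+\vec{T})-\Phi(\vec{D})&\geq\log\det(\vec{I}+\hat{\vec{Y}})\geq\tr\hat{\vec{Y}}-\|\hat{\vec{Y}}\|_F^2\\
&\geq2\ell_{\vec{D}}(\vec{T})-8n^2\nu^2-64n^2\nu^2.\qedhere
\end{align*}
\end{proof}
Under the hypotheses of Proposition~\ref{prop:cover}(ii), $\nu\leq20n\epsilon\leq1/(16n)$ and $72n^2\nu^2\leq28800\,n^4\epsilon\,\ell_{\vec{D}}(\vec{T})\leq\ell_{\vec{D}}(\vec{T})$. Lemma~\ref{lem:inner} then gives the claim.

\subsection{Finite precision}\label{app:bits}
We consider the tests in Section~\ref{ssec:proof}. Call a quantity \emph{moderate} if it is at most $2^q$, where $q$ is a polynomial in the input length and in $\log(1/\delta)$ that does not depend on the working precision. Call an error \emph{negligible} if it is a moderate multiple of the working precision $2^{-\pi}$. We show by induction that a polynomial $\pi$ suffices and that $\Phi(\vec{A}_k)\geq-n$ throughout.

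\emph{Conditioning.} By \eqref{eq:A} and $\omega\leq2\omega^\star$, the norm of each iterate $\vec{A}$ is moderate. At the maximizing $t$, the matrix $\vec{S}=\vec{A}\Lam\vec{A}^\herm-t\Lam$ has moderate norm and determinant at least $e^{-n}$. Hence $\|\vec{S}^{-1}\|$ is moderate. Keeping $t$ fixed shows that a negligible change of $\vec{A}$ stays in $\Gamma$ and changes $\Phi$ negligibly.

In Appendix~\ref{app:normal}, the numbers $1/|\mu_j|$ lie between the extreme eigenvalues of $\vec{S}$. So $\|\vec{Q}\|$, $a$, $1/a$, and all $1/s_j$ are moderate. Row $0$ of $\vec{Q}'$ is row $0$ of $\vec{R}\vec{A}/a$, which is moderate. The norm of a Lorentz matrix equals that of its inverse, and it is at most twice the modulus of its $(0,0)$ entry. Consequently, $\ell_{\vec{A}}$ has moderate coefficients, and $\|\cdot\|_{\vec{A}}$ is equivalent to $\|\cdot\|_F$ with moderate constants.

\emph{Normal form.} A value of $t$ with moderate $\|\vec{S}^{-1}\|$ is found by maximizing the smallest eigenvalue of $\vec{S}$, which is concave in $t$. Hermitian eigendecompositions then give $\vec{R}$. A Lorentz transformation that maps row $0$ of $\vec{R}\vec{A}$ to a multiple of $\vec{e}_0^\herm$, followed by a singular value decomposition of the remaining block, gives $\vec{D}$ and $\vec{Q}'$. These factorizations are computable with backward error $2^{-\pi}$ in polynomial time \cite{pan}. The maximizing $t$ for $\vec{D}$ is found by bisection. We thus obtain, up to negligible errors, $\ell_{\tilde{\vec{A}}}$ and $\|\cdot\|_{\tilde{\vec{A}}}$ for some $\tilde{\vec{A}}$ at negligible distance from $\vec{A}$.

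\emph{Convex step.} Consider the convex function
\begin{equation*}
F(\vec{W}):=\max_k\big\{\|\vec{T}_k(\vec{W})\|_{\tilde{\vec{A}}_k}-20n\,\ell_{\tilde{\vec{A}}_k}(\vec{T}_k(\vec{W}))\big\}.
\end{equation*}
Since $\vec{T}_k(\vec{W})$ has an entry equal to $\sqrt{\gamma_k}$, we can compute $\eta>0$, with $1/\eta$ moderate, such that $\|\vec{T}_k(\vec{W})\|_{\tilde{\vec{A}}_k}\geq\eta$ for all $k$ and $\vec{W}$. If the targets are strictly feasible, Propositions~\ref{prop:phase} and~\ref{prop:cover}(i) give $\min_{\set{W}}F\leq-\eta$. The set $\set{W}$ is an intersection of explicit quadratic constraints on a coordinate subspace. Within this subspace, it contains a ball around the origin whose inverse radius is moderate. So the ellipsoid method \cite{gls} finds a dyadic point of $\set{W}$ that minimizes $F$ within $\eta/4$, in polynomial time. We report infeasibility if the computed value exceeds $-\eta/2$. Otherwise, the point satisfies line~\ref{line:socp} at the matrices $\tilde{\vec{A}}_k$.

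\emph{Update.} We replace $\epsilon/\max_k\ell_{\tilde{\vec{A}}_k}(\vec{T}_k(\vec{W}))$ by a power of two that is smaller by a factor between $1$ and $4$. Then $\vec{A}_k$, $\vec{V}$, and $\omega$ can be updated exactly, and they keep polynomial length. Apply Proposition~\ref{prop:cover}(ii) at $\tilde{\vec{A}}_k$. Each $\Phi(\vec{A}_k)$ decreases at most negligibly, and the sum grows by at least $\epsilon/5$ in every iteration except the last. The proof of Proposition~\ref{prop:algo} therefore holds with five times as many iterations. The accumulated losses stay below $n-n\log2$, which closes the induction.

\end{document}
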